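# Which coefficients make Hopf cyclic homology Morita invariant?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a Hopf algebra with bijective antipode over any field, and let $M$ be a stable $H$-module/comodule. We prove that the Hopf cyclic homology of module algebras with coefficients in $M$ is invariant under equivariant Morita equivalence if and only if $M$ is anti-Yetter–Drinfeld and flat over $H$. This determines the exact range of validity of a theorem of Kaygun and Khalkhali. In that range we also prove invariance under derived equivalences, Morita–Takeuchi invariance for module coalgebras, and, in characteristic zero, an invariance theorem for the bivariant groups.

## 1. Introduction

Throughout, $k$ is a field, $H$ is a Hopf algebra with bijective antipode $S$, and $H^+=\ker\varepsilon$. Modules over $H$ are right modules and module algebras are unital, unless stated otherwise. An *equivariant* module or bimodule is one in the monoidal category of $H$-modules.

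Let $M$ be a right module and right comodule, with coaction $m\mapsto m_0\otimes m_1$. It is *stable* if $m_0m_1=m$. It is *anti-Yetter–Drinfeld* (AYD) [HKRS] if
$$(mh)_0\otimes(mh)_1=m_0h_2\otimes S^{-1}(h_1)m_1h_3. \tag{1}$$
SAYD means stable and AYD. For stable $M$, we write $HC_*(A,M)$ and $HC^*(A,M)$ for the Hopf cyclic homology and cohomology of a module algebra $A$, as defined in [KK].

Module algebras $A,B$ are *equivariantly Morita equivalent* if there are equivariant bimodules $P,Q$ and equivariant bimodule isomorphisms $P\otimes_BQ\cong A$ and $Q\otimes_AP\cong B$. We call them *equivariantly derived equivalent* if some complex $X$ of equivariant $A$-$B$-bimodules gives an equivalence $-\otimes^{\mathbf L}_AX:D(A)\to D(B)$ of ordinary derived categories. The first condition implies the second.

### Previous results

* Invariance under $A\mapsto M_r(A)$, with the entrywise action, was proved by Akbarpour–Khalkhali [AK] and Neshveyev–Tuset [NT] for adjoint coefficients. Balodi–Banerjee [BB] proved it for SAYD coefficients and $H$-categories.
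* Kaygun and Khalkhali [KK, Theorem 6.14] state equivariant Morita invariance for every stable $M$. Balodi [Ba] extends their method to Hopf algebroids. The method needs the equivalence to preserve equivariant direct summands of finite free modules, which an equivariant Morita equivalence need not do. We show that the statement itself fails.
* For module coalgebras, [KK, Theorem 6.17] concerns only the dual algebras.
* Shapiro [Sh], working in characteristic zero, constructs a different, derived theory and proves that it is Morita invariant. It agrees with the original theory when the unit object is projective. This gives invariance of the original theory for semisimple $H$ and SAYD coefficients. He also observes that the two theories can differ, and that his main invariance theorem fails for the original one in general.

To my knowledge, no necessary and sufficient condition was known.

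### New results

**Theorem A.** *For a stable module/comodule $M$, the following are equivalent.*

(a) *$M$ is anti-Yetter–Drinfeld and is flat as an $H$-module.*

(b) *Equivariantly derived equivalent module algebras have quasi-isomorphic Hopf cyclic mixed complexes with coefficients in $M$.*

(c) *Whenever $A,B$ are equivariantly Morita equivalent, $HC_n(A,M)\cong HC_n(B,M)$ for all $n$.*

(d) *Whenever $A,B$ are equivariantly Morita equivalent, $HC_n(A,M)\cong HC_n(B,M)$ as abstract vector spaces for $n=1,2$.*

*One may replace homology by cohomology in (c) and (d).*

There is no finiteness or characteristic hypothesis, and (d) assumes no naturality. The main point is (d)$\Rightarrow$(a). The implication (a)$\Rightarrow$(b) is the first part of the next theorem.

**Theorem B.** *Let $M$ be SAYD.*

1. *If $M$ is flat, then (b) holds.*
2. *If $M$ is flat, equivariantly Morita–Takeuchi equivalent counital module coalgebras have isomorphic Hopf cyclic cohomology with coefficients in $M$. Here, as in [KK], the $H$-actions and the coaction on $M$ are on the left.*
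3. *For any SAYD module $M$, the conclusion of (b) holds for an equivariant Morita equivalence such that $1$ has an $H$-invariant preimage under each of the maps $P\otimes Q\to A$ and $Q\otimes P\to B$.*

The bivariant groups of [KK] are
$$HC^n_{\rm Hopf}(A,A';M,M')=\operatorname{Ext}^n_\Lambda\big(C(A,M),C(A',M')\big),$$
where $C(A,M)$ is the Hopf cyclic module. A quasi-isomorphism of mixed complexes does not formally preserve these groups. Let $A^+$ denote $A$ with a new unit adjoined.

**Theorem C.** *Let $\operatorname{char}k=0$, and let $A,B,M$ be as in part 1 or part 3 of Theorem B. For every module algebra $A'$, every stable $M'$ and every $n\ge1$,*
$$HC^n_{\rm Hopf}(A^+,A';M,M')\cong HC^n_{\rm Hopf}(B^+,A';M,M'),$$
$$HC^n_{\rm Hopf}(A',A^+;M',M)\cong HC^n_{\rm Hopf}(A',B^+;M',M).$$

Theorem A also settles the question for the standard coefficients.

**Corollary D.**

1. *Let $M$ be a one-dimensional SAYD module, that is, a modular pair in involution. Then (c) holds if and only if $H$ is von Neumann regular. If $H$ is finitely generated as an algebra, this means that $H$ is finite-dimensional and semisimple.*
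2. *If $S^2=\mathrm{id}$, the same criterion holds for the adjoint coefficients of [NT].*
3. *For every $H\ne k$ there is a stable $M$ for which (c) fails.*

For example, Morita invariance with a modular pair fails for the Connes–Moscovici algebra $\mathcal H_1$, which is finitely generated and infinite-dimensional.

## 2. Preliminaries

### The Hopf cyclic module

For an $H$-module $V$ put $F(V)=(M\otimes V)/(M\otimes V)H^+$. The defining relations are equivalent to
$$[mh\otimes v]=[m\otimes vS^{-1}(h)]. \tag{2}$$
Thus $F(V)=M\otimes_HV$, where $V$ is made a left module through $S^{-1}$. In particular $F(H)\cong M$, and $F$ is exact if and only if $M$ is flat. Stability gives
$$[m_0\otimes vm_1]=[(m_0\otimes v)m_1]=[m\otimes v]. \tag{3}$$

For a module algebra $A$, let $T_n=M\otimes A^{\otimes n+1}$ with the diagonal action. The faces $d_i$, $i<n$, multiply adjacent factors of $A$, and the degeneracies insert $1$. The remaining operators are
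$$t(m\otimes a_0\otimes\cdots\otimes a_n)=m_0\otimes (a_nm_1)\otimes a_0\otimes\cdots\otimes a_{n-1},\qquad d_n=d_0t.$$
In [KK], $C(A,M)$ is the module of coinvariants of the largest quotient of $T$ that is a cyclic $H$-module. Equivalently,
$$C(A,M)=T/\mathcal R,$$
where $\mathcal R$ is the smallest graded subspace that contains $TH^+$ and is stable under these operators. Indeed, the kernel of $T\to C(A,M)$ contains $\mathcal R$. Conversely, by (3), $T/\mathcal R$ is a cyclic module with trivial $H$-action. The space $HC^n(A,M)$ is the dual of $HC_n(A,M)$.

### Rotations

Suppose in this subsection that $M$ is SAYD. By (1) and (2), the formula
$$t_{V,W}[m\otimes v\otimes w]=[m_0\otimes wm_1\otimes v]$$
defines a natural map $F(V\otimes W)\to F(W\otimes V)$. The comodule axioms and (3) give
$$t_{U,V\otimes W}=t_{W\otimes U,V}\,t_{U\otimes V,W},\qquad t_{k,V}=t_{V,k}=\mathrm{id}. \tag{4}$$
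So $F$ is a *trace functor* in the sense of [Ka], and $C_n(A,M)=F(A^{\otimes n+1})$. By (4) and naturality, the rotations are invertible and are compatible with multiplying any two cyclically adjacent factors.

For an equivariant bimodule $X$ over a module algebra $\Gamma$, let $C(\Gamma;X)$ be the Hochschild complex with terms $F(X\otimes\Gamma^{\otimes n})$. For an equivariant right module $U'$ and an equivariant left module $U$, let $\operatorname{Bar}(U',\Gamma,U)$ be the bar complex with terms $U'\otimes\Gamma^{\otimes n}\otimes U$. For any $H$-module $N$, rotating $U$ gives
$$C(\Gamma;U\otimes N\otimes U')\cong F\big(N\otimes\operatorname{Bar}(U',\Gamma,U)\big). \tag{5}$$

The normalized complex of $C(A^+,M)$ is $F(k)\oplus\Omega(A)$, where $\Omega_n(A)=C_n(A,M)\oplus C_{n-1}(A,M)$. With $\lambda$ the signed cyclic operator, its differentials are
$$b(x,y)=(bx+(1-\lambda)y,\,-b'y),\qquad \mathsf B(x,y)=\Big(0,\sum_{i=0}^n\lambda^ix\Big). \tag{6}$$
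The $b'$-complex is contractible because $A$ has an invariant unit. So $\Omega(A)$ is a model for the mixed complex of $(A,M)$, and it is functorial for homomorphisms that need not preserve units. If such a homomorphism induces a quasi-isomorphism of Hochschild complexes, it induces one on $\Omega$.

### Corners and Hom spaces

An idempotent $e\in L$ is *full* if $LeL=L$. If $e,f$ are invariant full idempotents of a module algebra $L$, the bimodules $eLf$ and $fLe$ make $eLe$ and $fLf$ equivariantly Morita equivalent.

Conversely, an equivariant Morita equivalence can be made an adjoint equivalence, as in any bicategory. The *linking algebra* $\left(\begin{smallmatrix}A&P\\Q&B\end{smallmatrix}\right)$ is then a module algebra whose two diagonal idempotents are invariant and full.

We let $H$ act on $\operatorname{Hom}_k(V,W)$ by
$$(f\cdot h)(v)=f(vS^{-1}(h_2))h_1. \tag{7}$$
Composition and evaluation are $H$-linear, and $H$-linear maps are invariant. If $V,W$ are equivariant right $B$-modules, the action preserves $\operatorname{Hom}_B(V,W)$.

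## 3. Twisted actions and small counterexamples

**Lemma 1.** *Let $A$ be a module algebra, and let $u:H\to A$ be a unital algebra map whose image consists of invariant elements. Then*
$$a\triangleleft h=u(Sh_1)\,(ah_2)\,u(h_3)$$
*defines a module algebra $A^u$ that is equivariantly Morita equivalent to $A$.*

*Proof.* Multiplication by elements of $u(H)$ commutes with the original action, so $\triangleleft$ is an action. It respects products and the unit by the antipode identities. Apply the same construction to $M_2(A)$ and the map $h\mapsto\operatorname{diag}(\varepsilon(h),u(h))$. The diagonal idempotents remain invariant, and their corners are $A$ and $A^u$. ∎

**Example 2.** Let $H=k[g^{\pm1}]$ be the group algebra of $\mathbb Z$, and let $M=k$ be trivial. Let $A$ be the three-dimensional algebra of upper triangular $2\times2$ matrices, with trivial action. Put $u(g)=1+e_{12}$ and $B=A^u$.

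The diagonal map $A\to k\times k$ induces an isomorphism in cyclic cohomology [Lo, 1.2.15 and 2.2.3]. So $HC^{\rm odd}(A,k)=0$, and conjugation by $u(g)$ acts trivially on the ordinary groups $HC^*(A)$.

The groups $HC^*(B,k)$ are computed by conjugation-invariant cochains. Let $\psi(a)=a_{12}$. The cyclic cocycle $\varphi=b\psi$ is invariant, since commutators lie in the fixed line $ke_{12}$.

Let $\mathsf S$ be the periodicity operator, and suppose that $\mathsf S^r\varphi$ is the coboundary of an invariant cochain $\chi$. Then $\mathsf S^r\psi-\chi$ is an ordinary cocycle, so $\mathsf S^r(g\psi-\psi)$ is an ordinary coboundary. But $g\psi-\psi$ is the trace $a\mapsto a_{11}-a_{22}$, whose class survives every power of $\mathsf S$. Hence $HC^{2r+1}(B,k)\ne0$ for all $r\ge0$. Even the periodic groups of $A$ and $B$ differ.

**Example 3.** Let $H$ be the semisimple Hopf algebra of functions on the symmetric group $\mathfrak S_3$. Its modules are the $\mathfrak S_3$-graded spaces. Take distinct transpositions $g$ and $g'=x^{-1}gx$. The graded algebras $A=k[\langle g\rangle]$ and $B=k[\langle g'\rangle]$ are equivariantly Morita equivalent through $k[\langle g\rangle x]$.

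Let $M$ be one-dimensional of degree $g$, with trivial coaction. Then $HC^0(A,M)=k$, while $C(B,M)=0$. The equivariant group $HC^0_H(-,k;M,k)$ of [KK] equals $HC^0(-,M)$, so it is not Morita invariant either.

## 4. Square-zero extensions

Let $\Gamma,U,U',N$ be as in (5), and let $M$ be any stable module/comodule. Put
$$X=U\otimes N\otimes U',\qquad \Gamma[N]=\Gamma\oplus X\ \text{ with }X^2=0,\qquad K=\operatorname{Bar}(U',\Gamma,U).$$
The cyclic module $C(\Gamma[N],M)$ is graded by *weight*, the number of factors in $X$. Its weight zero part is $C(\Gamma,M)$.

**Lemma 4.** *Assume that either* (i) *$M$ is AYD, or* (ii) *$H$ acts trivially on $\Gamma,U,U'$.*

1. *The weight one part of $HC_n(\Gamma[N],M)$ is $H_nF(N\otimes K)$.*
2. *Suppose that $K$ is $H$-linearly homotopy equivalent to a complex, possibly zero, concentrated in a degree $j\ge1$. Then the parts of $HC_n(\Gamma[N],M)$ of weight $w\ge2$ vanish for $n\le j+1$.*

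*Proof. Case* (i). In degree $n$, the weight one part has $n+1$ summands, indexed by the position of $X$. The operator $t$ permutes them freely and transitively. The rows of the cyclic bicomplex therefore have no higher homology, and cyclic homology is computed by the quotient by $1-\lambda$. The subcomplex $C(\Gamma;X)$ maps isomorphically onto this quotient. Now (5) proves part 1.

For part 2, consider the weight $w$ Hochschild complex. The tensors with $a_0\in X$ span a subcomplex. Since $X^2=0$, rotating the first $U$ identifies it with $F((N\otimes K)^{\otimes w})$, shifted up by $w-1$. Its homology vanishes below degree $w-1+wj$, which is at least $j+2$.

In the quotient complex $a_0\in\Gamma$. The $w$ factors in $X$ cut the other factors into runs of elements of $\Gamma$, of lengths $p_0,\dots,p_w\ge0$. The degree is $w+\sum p_i$. Every nonzero face lowers exactly one $p_i$, so the quotient is the total complex of a multicomplex.

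In the direction $p_1$, this multicomplex has the form $F(V\otimes K\otimes V')$, and so has no homology for $p_1<j$. The homology of the quotient therefore vanishes below degree $w+j\ge j+2$.

Thus Hochschild homology in weight $w$ vanishes through degree $j+1$. By Connes' exact sequence, so does cyclic homology.

*Case* (ii). Let $Z^{(w)}$ be the weight $w$ part of the ordinary cyclic module of $\Gamma[k]$. For $w\ge1$, the weight $w$ part of $T$ is
$$(M\otimes N^{\otimes w})\otimes Z^{(w)},$$
and $H$ acts on the first factor only. Fix the positions of the factors in $X$. On the corresponding summand, each structure operator is its ordinary counterpart on $Z^{(w)}$, tensored with either the identity or the rotation $t$ of $M\otimes N^{\otimes w}$. Put
$$I_w=\sum_{i\ge0}t^i\big((M\otimes N^{\otimes w})H^+\big).$$
Then $I_w\otimes Z^{(w)}$ is stable under the operators and contains the weight $w$ part of $TH^+$. It is also spanned by rotations of that part. So it is the weight $w$ part of $\mathcal R$.

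Hence the weight $w$ part of $C(\Gamma[N],M)$ is $G_w\otimes Z^{(w)}$, where $G_w=(M\otimes N^{\otimes w})/I_w$. By (3), $G_1=F(N)$ and $t$ is the identity on $G_1$. Part 1 follows as before.

In the subcomplex and the quotient used for part 2, no nonzero face rotates a factor in $X$. These two complexes are therefore $G_w$ tensored with their ordinary counterparts, and the same bounds apply. ∎

## 5. Necessity of the anti-Yetter–Drinfeld condition

**Proposition 5.** *If $M$ is stable but not AYD, there are equivariantly Morita equivalent $A,B$ with $HC_1(A,M)\not\cong HC_1(B,M)$ and $HC^1(A,M)\not\cong HC^1(B,M)$.*

*Proof.* Choose $m,h$ for which the defect
$$\delta=(mh)_0\otimes(mh)_1-m_0h_2\otimes S^{-1}(h_1)m_1h_3\in M\otimes H$$
is nonzero, and write $\delta=\sum_i\mu^i\otimes x^i$. We will turn $\delta$ into a nontrivial cycle.

*The algebras.* Let
$$D=\begin{pmatrix}H&0&0\\0&k&0\\H&k&k\end{pmatrix}\subset M_3(H).$$
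Let $U=Hv_1\oplus Hv_2\oplus Hv_3$ be the left $D$-module of columns, and let $U'=e_{33}D/ke_{32}$. Give $D,U,U'$ the trivial $H$-action. Let $N$ be a free $H$-module with a basis $\mathcal N$, whose cardinality is chosen below. Put
$$A=D[N],\qquad u(h)=he_{11}+\varepsilon(h)(e_{22}+e_{33}),\qquad B=A^u.$$
By Lemma 1, $A$ and $B$ are equivariantly Morita equivalent.

*The group for $A$.* Left multiplication by $e_{32}$ gives a projective resolution
$$0\to e_{22}D\to e_{33}D\to U'\to0.$$
Tensoring its first map with $U$ gives the isomorphism $Hv_2\to Hv_3$. So $\operatorname{Tor}^D_*(U',U)=0$, and $K$ is contractible. By Lemma 4(ii),
$$HC_1(A,M)=HC_1(D,M).$$
This group does not depend on $\mathcal N$.

*Cycles for $B$.* For $x\in H$ and $n\in N$, write $\langle x,n\rangle_r=xv_r\otimes n\otimes e_{33}\in B$. In $B$ the element $e_{32}$ is invariant, and
$$\langle x,n\rangle_1\triangleleft h=\langle S(h_1)x,nh_2\rangle_1,\qquad
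\langle x,n\rangle_3\triangleleft h=\langle x,nh\rangle_3,\qquad
(xe_{31})\triangleleft h=xhe_{31}.$$
By (2), the element
$$mh\otimes\langle1,n\rangle_1\otimes e_{31}\;-\;m\otimes\langle h_3,nS^{-1}(h_2)\rangle_1\otimes S^{-1}(h_1)e_{31}$$
is zero in $C_1(B,M)$. Applying $d_1$ shows that
$$(mh)_0\otimes\langle(mh)_1,n\rangle_3\;-\;m_0\otimes\langle S^{-1}(h_1)m_1h_3,\,nS^{-1}(h_2)\rangle_3$$
is zero in $C_0(B,M)$. Applying (2) to the second term, we obtain
$$\sum_i\mu^i\otimes\langle x^i,n\rangle_3=0\quad\text{in }C_0(B,M). \tag{8}$$

Now put
$$\xi_n=\sum_i\mu^i\otimes\langle x^i,n\rangle_2\otimes e_{32}\in C_1(B,M).$$
We have $d_0\xi_n=0$ because $e_{33}e_{32}=0$ in $U'$. We have $d_1\xi_n=0$ by (8). So $\xi_n$ is a Hochschild cycle and defines a class in $HC_1(B,M)$.

*Independence of the classes.* Form the quotients
$$\bar D=D/(He_{11}+He_{31}),\qquad \bar U=U/(Hv_1+Hv_3)\cong H,\qquad \bar U'=U'/He_{31}\cong k.$$
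The map $u$ becomes $\varepsilon$ in $\bar D$. Hence there is a unital equivariant homomorphism
$$B\to\bar D\oplus(\bar U\otimes N\otimes\bar U'),$$
where $H$ acts on the target through $N$ only. By Lemma 4(ii), the weight one part of $HC_1$ of the target is $F(N)\otimes H_1\operatorname{Bar}(\bar U',\bar D,\bar U)$.

The map $\bar U'\otimes\bar D\otimes\bar U\to H$ given by $1\otimes\gamma\otimes x\mapsto\gamma_{32}x$ kills boundaries, because
$$(\gamma\gamma')_{32}=\gamma_{33}\gamma'_{32}+\gamma_{32}\gamma'_{22}.$$
We obtain a linear map
$$HC_1(B,M)\to F(N)\otimes H=\bigoplus_{n\in\mathcal N}M\otimes H.$$
For $n\in\mathcal N$, it sends $\xi_n$ to $\delta$ in the summand indexed by $n$. Thus $\dim HC_1(B,M)\ge|\mathcal N|$.

Choosing $|\mathcal N|>\dim HC^1(D,M)$ proves both assertions. ∎

## 6. Necessity of flatness

**Proposition 6.** *Let $M$ be SAYD but not flat, and fix $n\ge2$. There are equivariantly Morita equivalent $A_1,A_2$ with $HC_n(A_1,M)\not\cong HC_n(A_2,M)$, and likewise for $HC^n$.*

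The proof realizes the extension $0\to H^+\to H\to k\to0$ and the split extension in two corners of one algebra. The algebra and the resolution attached to a map $E\to k$ also appear in [Sh, §3].

*Proof.* Since $M$ is not flat, $H^+\neq0$, and some $H$-module $N_0$ has $L_1F(N_0)\ne0$. Here $L_1F=\operatorname{Tor}_1^H(M,-)$ is the first left derived functor of $F$.

*Two corners.* Define two $H$-modules on the vector space $H$. Let $E_1=k1\oplus H^+$, with trivial action on $k1$ and right multiplication on $H^+$. Let $E_2$ be the regular module. In both cases $\varepsilon:E_i\to k$ is $H$-linear, and the two kernels are the same module $H^+$.

Let $R\subset\operatorname{End}_k(H)$ be the algebra of operators that act on $H^+$ as a scalar. Then
$$R=k\,\mathrm{id}\oplus\{\rho_x:x\in H\},\qquad \rho_x(y)=\varepsilon(y)x,\qquad \rho_x\rho_y=\varepsilon(y)\rho_x.$$

Put $Y=E_1\oplus E_2$, with submodule $Y^+=H^+\oplus H^+$. The restriction map $\operatorname{End}_k(Y)\to\operatorname{Hom}_k(Y^+,Y)$ is $H$-linear for the action (7). The subalgebra $M_2(R)\subset\operatorname{End}_k(Y)$ is the preimage of the space of scalar $2\times2$ matrices $Y^+\to Y^+\subset Y$. These matrices are $H$-linear maps, hence invariant. So $M_2(R)$ is a module algebra. Its diagonal idempotents $e_1,e_2$ are invariant and full.

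The corner $R_i=e_iM_2(R)e_i$ is $k\oplus E_i$ as an $H$-module, because (7) gives $\rho_x\cdot h=\rho_{xh}$.

The space $Y$ is an equivariant left $M_2(R)$-module. The space $Y'=(Y/Y^+)^*\subset\operatorname{Hom}_k(Y,k)$ is an equivariant right $M_2(R)$-module with trivial $H$-action. Their corners are $e_iY=E_i$ and $Y'e_i=k\varepsilon$.

Normalize $\operatorname{Bar}(k\varepsilon,R_i,E_i)$. By the formulas for $\rho_x$, the result is the complex $J(E_i)$ with
$$J_p(E_i)=E_i^{\otimes p+1},\qquad \partial=\sum_{r=0}^p(-1)^r\,\mathrm{id}^{\otimes r}\otimes\varepsilon\otimes\mathrm{id}^{\otimes p-r}.$$
The augmented complex $J(E_i)\to k$ is contracted by $z\mapsto1\otimes z$.

For $i=1$, this contraction is $H$-linear. For $i=2$, it shows that $N\otimes J(E_2)$ is a resolution of $N$, for every $H$-module $N$. This resolution is free. Indeed, $v\otimes h\mapsto vh_1\otimes h_2$ is an isomorphism from the free module on the vector space $V$ to the diagonal module $V\otimes H$.

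*A degree shift.* Put $j=n-1\ge1$. Let $D_j$ be the path algebra of the linearly oriented quiver with $j$ arrows, modulo paths of length two. The minimal projective resolution of the simple left module $W$ at the appropriate end runs through the $j+1$ indecomposable projectives, one in each degree. So if $W'$ is the simple right module at the other end, $\operatorname{Tor}^{D_j}_*(W',W)$ is $k$ in degree $j$ and zero elsewhere.

Give $D_j,W,W'$ the trivial $H$-action, and put
$$\Gamma=M_2(R)\otimes D_j,\qquad U=Y\otimes W,\qquad U'=Y'\otimes W',\qquad N=N_0^{\oplus\alpha},$$
where $\alpha$ is a cardinal. The corners $A_i=e_i\Gamma[N]e_i$ are equivariantly Morita equivalent.

Each $A_i$ is the extension of §4 built from $R_i\otimes D_j$, $E_i\otimes W$ and $k\varepsilon\otimes W'$. The Eilenberg–Zilber and normalization equivalences are natural, hence $H$-linear. So the associated bar complex is $H$-linearly homotopy equivalent to $J(E_i)$ shifted up by $j$.

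*Comparison.* For $i=1$, this complex is $H$-linearly homotopy equivalent to $k$ in degree $j$. By Lemma 4(i), all positive weights of $HC_{j+1}(A_1,M)$ vanish. Thus
$$HC_n(A_1,M)=HC_n(R_1\otimes D_j,M),$$
which does not depend on $\alpha$.

For $i=2$, the weight one part of $HC_n(A_2,M)$ is
$$H_1F(N\otimes J(E_2))=L_1F(N_0)^{\oplus\alpha}.$$
Choosing $\alpha>\dim HC^n(R_1\otimes D_j,M)$ proves both assertions. ∎

## 7. Proof of Theorem B

We adapt the Dennis–Waldhausen double complex argument and ideas from Keller's proof of derived invariance [Ke]. See [Ka] for the use of trace functors in such arguments. We work in one of three monoidal categories $\mathcal V$, each with an additive trace functor $F$.

* The category of $H$-modules, with $F$ as above.
* The category of complexes of $H$-modules. Here rotations carry Koszul signs, and complexes of complexes are totalized by direct sums.
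* The opposite of the category of left $H$-modules. Here $M$ is left-left SAYD, and $F(V)=k\otimes_H(V\otimes M)$ takes values in the opposite of the category of vector spaces.

In the third case the rotations are given by $v\otimes w\otimes m\mapsto w\otimes m_{-1}v\otimes m_0$. They satisfy the trace axioms by §2 applied to $H^{\rm op,cop}$. Algebras in this $\mathcal V$ are module coalgebras, and their cyclic objects are the cocyclic modules of [KK]. Relative tensor products are cotensor products. So a Morita equivalence in $\mathcal V$ is exactly an equivariant Morita–Takeuchi equivalence.

**Lemma 7.** *Let $L$ be an algebra in $\mathcal V$, let $e:k\to L$ be an idempotent, and put $A=eLe$. Let $K^+$ be the augmented complex $\operatorname{Bar}(Le,A,eL)\to L$. If $F(K^+\otimes V)$ is acyclic for all $V$, then $i:A\to L$ induces a quasi-isomorphism of Hochschild complexes.*

*Proof.* Let $\mathcal X(L)$ be the total complex of $C(L;\operatorname{Bar}(Le,A,eL))$. The rotations
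$$F(Le\otimes A^{\otimes p}\otimes eL\otimes L^{\otimes q})\cong F(eL\otimes L^{\otimes q}\otimes Le\otimes A^{\otimes p})$$
identify this double complex with $C(A;\operatorname{Bar}(eL,L,Le))$. The two augmentations give maps
$$C(A;A)\xleftarrow{\ \alpha_L\ }\mathcal X(L)\xrightarrow{\ \beta_L\ }C(L;L).$$

The augmented complex $\operatorname{Bar}(eL,L,Le)\to A$ is contracted in $\mathcal V$ by inserting $e$ on the left. Filtering by $p$ shows that $\alpha_L$ is a quasi-isomorphism. Filtering by $q$ and using the hypothesis shows that $\beta_L$ is one. Both filtrations are exhaustive and bounded below.

The same construction for $(A,1)$ gives quasi-isomorphisms $\alpha_A,\beta_A$, since both augmented bar complexes are then contractible. The map $\iota:\mathcal X(A)\to\mathcal X(L)$ induced by inclusion satisfies
$$\alpha_L\iota=\alpha_A,\qquad \beta_L\iota=i_*\beta_A.$$
Hence $\iota$, and then $i_*$, are quasi-isomorphisms. ∎

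**Proof of part 1.** Let $X$ give the derived equivalence. Replace it by $\operatorname{Tot}\operatorname{Bar}(X,B,B)$. This is still a complex of equivariant bimodules, and it is homotopically projective over $B$.

Put $Z=X\oplus B$. Let $L=\operatorname{End}_B(Z)$ be its dg endomorphism algebra, with the action (7). Let $e$ be the projection onto $Y$, where $Y$ is $X$ or $B$. For a complex $W$ of right $B$-modules, consider the composition map
$$\operatorname{Tot}\operatorname{Bar}\big(\operatorname{Hom}_B(Y,W),\operatorname{End}_B(Y),\operatorname{Hom}_B(Z,Y)\big)\to\operatorname{Hom}_B(Z,W).$$
It is a quasi-isomorphism for $W=Y$. The complexes $W$ for which it is a quasi-isomorphism form a thick subcategory of the homotopy category.

Both $X$ and $B$ are homotopically projective compact generators of $D(B)$. A compact generator generates all compact objects as a thick subcategory [Ne]. We may therefore take $W=Z$, which says that $K^+$ is acyclic.

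Since $F$ is exact, Lemma 7 applies to both projections. The equivariant map $A\to\operatorname{End}_B(X)$ is a quasi-isomorphism, because $-\otimes_A^{\mathbf L}X$ is fully faithful. Tensor powers and $F$ preserve quasi-isomorphisms. We obtain quasi-isomorphisms of mixed complexes
$$\Omega(A)\to\Omega(\operatorname{End}_B(X))\to\Omega(L)\leftarrow\Omega(B).\qquad∎$$

**Proof of part 2.** Work in the third category. Let $L$ be the linking algebra of a Morita equivalence $(A,B,P,Q)$ in $\mathcal V$, and let $e=1_A$.

The functor $Q\otimes_A-$ is an equivalence of module categories, hence exact. Since $Le=A\oplus Q$, the functor $Le\otimes_A-$ is exact too. Therefore
$$\operatorname{Bar}(Le,A,eL)=Le\otimes_A\operatorname{Bar}(A,A,eL)$$
is a resolution of $Le\otimes_AeL\cong L$. As $F$ is exact, Lemma 7 applies, and by symmetry it applies to $1_B$.

The resulting maps commute with cofaces and cyclic operators, and the $b'$-columns are contractible. So they induce isomorphisms in cyclic cohomology. ∎

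**Proof of part 3.** Let $e$ be either diagonal idempotent of the linking algebra $L$. The hypothesis provides an invariant element $\sum x_r\otimes y_r\in Le\otimes eL$ with $\sum x_ry_r=1$. Then
$$z_0\otimes z_1\otimes\cdots\ \longmapsto\ \sum_r x_r\otimes y_rz_0\otimes z_1\otimes\cdots$$
is an $H$-linear contraction of $K^+$. Every additive functor preserves contractions, so Lemma 7 applies. ∎

**Remark.** Flatness cannot simply be dropped in part 2. Dualize Example 2, with $\operatorname{char}k\ne2$. The group $HC^0$ of the coalgebra $B^*$ is dual to $B^H/b((B\otimes B)^H)$. Here $B^H=k1\oplus ke_{12}$, and the invariant tensor $e_{11}\otimes e_{12}-e_{12}\otimes e_{11}$ has boundary $2e_{12}$. So this group has dimension $1$, while that of $A^*$ has dimension $2$. I do not claim a full converse for coalgebras.

## 8. Proofs of Theorem A and Corollary D

**Proof of Theorem A.** The implication (a)$\Rightarrow$(b) is Theorem B(1). The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are immediate. Assume (d). By Proposition 5, $M$ is AYD. By Proposition 6 with $n=2$, it is flat. Every step also applies to cohomology. ∎

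**Proof of Corollary D.** A ring is von Neumann regular if and only if all its right modules are flat. So regularity is sufficient in parts 1 and 2.

Conversely, suppose that $M$ is flat and has a one-dimensional module summand $\ell$. For every $V$, the module $\ell\otimes V$ is flat, because the functor $W\mapsto(\ell\otimes V\otimes W)\otimes_Hk$ is exact. Since $\ell$ is invertible under $\otimes$, every module has the form $\ell\otimes V$. So $H$ is regular.

This applies to part 1 with $\ell=M$. In part 2, $M=H$ with coaction $\Delta$ and action $m\cdot h=S^{-1}(h_1)mh_2$. When $S^2=\mathrm{id}$, this module is $k1\oplus H^+$.

If $H$ is finitely generated, then $H^+$ is a finitely generated right ideal. If $H$ is also regular, this ideal is a direct summand. So $H$ has an integral with nonzero counit, and is finite-dimensional and semisimple [Sw, Chapter V].

For part 3, let $M=H\oplus H$, with the regular action on the first summand and the trivial action on the second. Define a coaction by
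$$(x,y)\mapsto(x,x)\otimes1+(0,z_1)\otimes z_2,\qquad z=y-x.$$
Then $M$ is stable. Take $m=(1,1)$ and $0\ne h\in H^+$, and apply $(x,y)\mapsto\varepsilon(x-y)$ to the first factor in (1). The left side gives $h$ and the right side gives $0$. So $M$ is not AYD, and Theorem A applies. ∎

## 9. Proof of Theorem C

Let $\operatorname{char}k=0$. We use the following theorem of Dwyer and Kan [DK]; see also [Ge].

> Normalization is an equivalence from cyclic modules to nonnegatively graded spaces $Z$ with operators $b,d$ of degrees $-1,+1$ such that $b^2=d^2=0$ and $(1-bd)^{n+1}(1-db)^n=1$ on $Z_n$. The operator $d$ is induced by the extra degeneracy.

**Step 1: splitting the category.** This is the harmonic decomposition of Cuntz and Quillen [CQ]. The operator $\kappa=1-bd-db=(1-bd)(1-db)$ commutes with $b$ and $d$. The relation above reads $\kappa^n(1-bd)=1$. On $Z_n$ it implies
$$\kappa^{n+1}=1-db,\qquad \kappa^{n+1}d=d,\qquad \kappa^nb=b.$$
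Hence $\kappa=1$ on $Z_0$, and $(\kappa^n-1)(\kappa^{n+1}-1)=0$ on $Z_n$.

There is therefore a functorial splitting $Z=Z'\oplus Z''$, where $1-\kappa$ is nilpotent on each $Z'_n$ and invertible on $Z''$. The category of cyclic modules is the product of the two corresponding subcategories.

On $Z''$ the operator $bd+db$ is invertible. So $Z''$ is $b$-acyclic and
$$Z''=\bigoplus_n(V_n\oplus dV_n),\qquad V_n=bZ''_{n+1}.$$
On $V_n$ the map $d$ is injective, $bd=1-\kappa$, and $\kappa^{n+1}=1$. Subobjects of $Z''$ correspond to families of $\kappa$-stable subspaces of the $V_n$. They have complements by Maschke's theorem. This factor of the category thus contributes nothing to $\operatorname{Ext}^n$ for $n\ge1$.

On $Z'$ the operator $1+\kappa+\dots+\kappa^n$ is invertible. So $\kappa d=d$, that is, $dbd=0$. The defining relation becomes $(n+1)bd+n\,db=0$. Setting $\mathsf B=(n+1)d$ on $Z'_n$, this says $b\mathsf B+\mathsf Bb=0$. Conversely, every nonnegatively graded mixed complex gives such a $Z'$.

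The first factor is therefore the category of nonnegatively graded modules over the exterior algebra $\mathcal E$ on $b$ and $\mathsf B$. Since $\mathcal E$ is a finite-dimensional graded Frobenius algebra, its free graded modules are both projective and injective.

**Step 2: a freeness criterion.** *A bounded below $\mathcal E$-module $Z$ that is acyclic for both $b$ and $\mathsf B$ is free.* This is a variant of the Adams–Margolis criterion.

Choose a graded complement $W$ of $\ker(b\mathsf B)$ in $Z$. The map $\mathcal E\otimes W\to Z$ is injective on the socle, hence injective, hence split. A complement $\tilde Z$ is again acyclic for both operators, and $b\mathsf B=0$ on it.

Suppose that $z\neq0$ has lowest degree in $\tilde Z$. Then $bz=0$, so $z=by$ for some $y\in\tilde Z$, and therefore $\mathsf Bz=0$. Thus $z$ is the image under $\mathsf B$ of an element of lower degree, a contradiction. So $\tilde Z=0$.

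**Step 3: comparison.** On $\Omega(A)$ we have $d(x,y)=(0,x)$, so $\Omega(A)$ is $d$-acyclic. By (6), $\kappa(0,x)=(0,\lambda x)$. The operator $\mathsf B$ of (6) is thus $\sum_{i=0}^n\kappa^id$. It preserves the splitting of Step 1 and restricts to $(n+1)d$ on the first summand.

Put $X=\Omega(A)'$ and $Y=\Omega(B)'$. These mixed complexes are $\mathsf B$-acyclic. By Theorem B, they are connected by a zigzag of quasi-isomorphisms.

The complex $X$ is free over $k[\mathsf B]/(\mathsf B^2)$ and bounded below. Filtering by the degrees of its generators shows that it is a semifree dg module. The zigzag is therefore represented by an actual quasi-isomorphism $f:X\to Y$.

Since $\mathsf B$ is injective on $X_0$, the socle of $X$ lies in positive degrees. So $I=\mathcal E\otimes\operatorname{soc}X$ is nonnegatively graded. The map $s\mapsto b\mathsf B\otimes s$ on the socle extends to an embedding $g:X\to I$.

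The cokernel $I'$ of $(f,g):X\to Y\oplus I$ is acyclic for both $b$ and $\mathsf B$. It is free by Step 2. Hence
$$X\oplus I'\cong Y\oplus I,$$
with $I,I'$ both projective and injective.

Finally, the normalizations of $C(A^+,M)$ and $C(B^+,M)$ are
$$F(k)\oplus X\oplus\Omega(A)''\qquad\text{and}\qquad F(k)\oplus Y\oplus\Omega(B)''.$$
None of $I$, $I'$, $\Omega(A)''$ and $\Omega(B)''$ contributes to $\operatorname{Ext}^n_\Lambda$ in either variable for $n\ge1$. This proves Theorem C. ∎
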